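\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\DLBR}{\textsc{DLBestResponse}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Or}{\mathsf{Or}}
\newcommand{\eps}{\varepsilon}

\title{Tight bounds for lexicographic manipulation\\ of the probabilistic serial rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probabilistic serial (PS) rule divides $m$ houses among $n$ agents by simultaneous eating. An agent can profit from misreporting, and the best published bound for computing a lexicographic best response is $O(nm^3)$ arithmetic operations. Firstly, we give an algorithm that needs $O(nm^2)$ operations and repairs an error in the earlier one. Secondly, we implement it with $n^{O(1)}m^{2+\eps}$ bit operations. Thirdly, we prove matching conditional lower bounds. For nine agents, an $O(m^{2-\eps})$ algorithm would refute the Orthogonal Vectors hypothesis, and it would beat exhaustive search for the satisfiability of arbitrary Boolean circuits by an exponential factor. For $n\le m^\alpha$ agents, with any $0<\alpha\le1$, an $O(m^{2+\alpha-\eps})$ algorithm would refute the Orthogonal Vectors hypothesis.
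\end{abstract}

\section{Introduction}

In the \emph{assignment problem}, $n$ agents rank $m$ objects, called houses, and a rule shares out the houses on the basis of these rankings. A share can be read as a probability or as part of a divisible good. The \emph{probabilistic serial (PS)} rule of Bogomolnaia and Moulin~\cite{BM} lets all agents eat at unit speed, each from the best house in his ranking that is not yet used up. The outcome is envy-free and efficient with respect to stochastic dominance, also when there are more houses than agents~\cite{BM,Koj}.

The incentives depend on how an agent compares allocations. Under the \emph{downward lexicographic (DL)} relation he first maximizes his share of his favourite house, then his share of the next one, and so on. Telling the truth is then optimal if $m\le n$~\cite{SV}, but not in general~\cite{Koj}. Aziz, Gaspers, Mattei, Narodytska and Walsh~\cite{A14} proposed an $O(nm^3)$ algorithm for a DL best response. The same algorithm and bound appear in~\cite{A15}, which also solves the two-agent case in linear time and shows that maximizing expected utility is NP-hard. We know of no later improvement for the DL problem and of no superlinear lower bound. This leaves the question: \emph{how does the cost of a DL best response really grow with $n$ and $m$?}

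\paragraph{Contributions.}
We compute a DL best response with $O(nm^2)$ arithmetic operations (Theorem~\ref{th:alg}). As in~\cite{A14}, and as in the work of Bouveret and Lang~\cite{BL} on picking sequences, houses are added greedily in order of preference. The saving comes from the fact that only three positions need to be tried for each house. We also show that the algorithm of~\cite{A14,A15} can miss the optimum (Example~\ref{ex}), so we prove all structural facts afresh.

The numbers that arise in PS can be as long as $\Theta(m\log n)$ bits. We nevertheless implement the algorithm with $n^{O(1)}m^{2+\eps}$ bit operations (Theorem~\ref{th:bit}).

We then show that eight truthful agents can execute an arbitrary Boolean circuit. It follows that the exponent $2$ is optimal for every fixed $n\ge9$, unless both the Orthogonal Vectors (OV) hypothesis and the Circuit-SAT hypothesis fail (Theorem~\ref{th:nine}). Finally, under the OV hypothesis the factor $n$ is also needed, throughout the range $n=m^\alpha$ with $0<\alpha\le1$ (Theorem~\ref{th:many}). The lower bounds do not cover $3\le n\le8$.

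\section{Preliminaries}

There are agents $1,\dots,n$, with $n\ge2$, and a set $H$ of $m$ houses. Agent $i$ has a strict order $\succ_i$ on $H$. Agent~1 is the manipulator, and the other agents are his \emph{opponents}. We number the houses so that $\succ_1:h_1,\dots,h_m$, and put $H_i=\{h_1,\dots,h_i\}$. An allocation of agent~1 is a vector $x\in[0,1]^H$. He \emph{DL prefers} $x$ to $y\ne x$ if $x(h_i)>y(h_i)$ for the least $i$ at which they differ. We write $z^+=\max\{z,0\}$, and $\oplus$ for concatenation.

\paragraph{Models of computation.}
The $O(nm)$ bound for running PS and the $O(nm^3)$ bound of~\cite{A14} charge one step for an arithmetic operation or a comparison on rationals. Theorem~\ref{th:alg} uses this model, and Theorem~\ref{th:bit} counts bit operations. Our reductions use only word operations. The lower bounds therefore hold in either model, with the hypotheses below read in that model.

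\paragraph{Hypotheses.}
In the \emph{OV problem} we are given $A,B\subseteq\{0,1\}^d$ of size at most $N$, and ask whether some $a\in A$ and $b\in B$ have disjoint supports. The \emph{OV hypothesis}, in its moderate-dimension form~\cite{GIKW,ABDN}, says that no algorithm solves this in time $N^{2-\eps}d^{O(1)}$ with $\eps>0$. The \emph{Circuit-SAT hypothesis} says that no algorithm decides the satisfiability of Boolean circuits with $v$ inputs and size $z$ in time $2^{(1-\eps)v}z^{O(1)}$ with $\eps>0$. We do not assume the (Strong) Exponential Time Hypothesis, whose refutation was recently announced~\cite{ETH}. To our knowledge both hypotheses above remain open.

\section{The Probabilistic Serial Rule and its Manipulation}

Every house has size one. At each moment every agent eats, at unit speed, the first unfinished house in his report. The problem \DLBR{} asks for a report of agent~1 whose allocation is DL maximal, given the orders of the opponents. We denote this allocation by $x^*$.

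We allow agent~1 to report a \emph{list} of only some of the houses. He stops eating when all of them are finished. Appending the other houses does not change his shares of the listed ones. Hence $x^*$ is also the best allocation over all lists, and every completion of an optimal list is a best response. A listed house is \emph{full} if his share is $1$, and \emph{partial} if it lies in $(0,1)$. A list is \emph{clean} if all its houses are full or partial. Deleting the houses with share $0$ makes a list clean and does not change the run.

Let $F$ be a set of houses of a list $L$. In the \emph{$F$-reserved run} of $L$, agent~1 reports $L$ and the opponents skip the houses of $F$. In this run, let $\tau(g)$ be the time at which house $g$ is finished. For an opponent $i$ put
\[
\rho_i(g)=\max\{\tau(g'):g'\succ_i g,\ g'\notin F\},\qquad e(g)=\min_{i\ge2}\rho_i(g),
\]
where $\max\emptyset=0$. Thus $i$ reaches $g$ at time $\rho_i(g)$. If $g\notin F$ and $t\le\tau(g)$, the amount of $g$ eaten by the opponents up to time $t$ is
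\[
W_g(t)=\sum_{i\ge2}\bigl(t-\rho_i(g)\bigr)^+ .
\]
We call $e(f)$ the \emph{deadline} of $f\in F$.

\begin{lemma}\label{l:res}
Reporting $L$ makes all houses of $F$ full if and only if $\tau(f)\le e(f)$ for all $f\in F$ in the $F$-reserved run. In that case the reserved run is the real run.
\end{lemma}
\begin{proof}
The two runs agree until the best unfinished house of some opponent lies in $F$. In the reserved run this happens at some time exactly if $e(f)<\tau(f)$ for some $f\in F$. If it never happens, the runs coincide and $F$ is full. Otherwise, when it first happens, an opponent starts eating a house of $F$ in the real run.
\end{proof}

\begin{example}\label{ex}
Take five agents and the houses $h_1,h_2,h_3,g_1,\dots,g_{10}$, with
\begin{align*}
\succ_1&:h_1,h_2,h_3,\dots & \succ_2&:g_1,h_3,g_4,h_2,g_5,\dots\\
\succ_3&:g_2,g_3,g_4,h_2,g_5,\dots & \succ_4,\succ_5&:g_6,g_7,g_8,g_9,g_{10},h_1,\dots
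\end{align*}
If agent~1 eats nothing, both $h_1$ and $h_2$ are reached at time $5/2$. If he starts $h_3$ at time~$1$, he shares it equally with agent~2 and leaves it at time $3/2$. The deadline of $h_2$ then drops to $9/4$, while that of $h_1$ stays $5/2$. So the list $(h_2,h_3,h_1)$ gives him the shares $(1,1,\frac12)$ of $(h_1,h_2,h_3)$. The list $(h_1,h_3,h_2)$ loses part of $h_2$, and $(h_1,h_2,h_3)$ gets none of $h_3$. If he starts with $h_3$, he cannot finish both $h_1$ and $h_2$ by time $5/2$.

The algorithm of~\cite{A14,A15} breaks the initial tie in favour of $h_1$ and builds $(h_1,h_2)$. It never reorders the houses in front of an inserted house, so it misses the optimum. The faulty step is the lemma asserting that full houses can be ordered by their eating start times under the preceding part of the list.
\end{example}

\section{Lexicographic best response}

We first compare two reserved runs. Primes mark the quantities of the second run.

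\begin{lemma}\label{l:comp}
Consider the $F$-reserved runs of two lists $L$ and $L'$ that contain $F$. Let $\delta\ge0$ and $\theta\in[0,\infty]$. If
\begin{equation}\label{eq:comp}
\tau'(g)\ge\min\{\tau(g)-\delta,\theta\}
\end{equation}
holds for all $g\in L'\setminus F$, then it holds for all $g\notin F$. Consequently $\rho_i'(g)\ge\min\{\rho_i(g)-\delta,\theta\}$ for all opponents $i$ and all $g\in H$.
\end{lemma}
\begin{proof}
Suppose not, and let $g\notin F$ violate~\eqref{eq:comp} with $t=\tau'(g)$ minimal. Then $t<\theta$ and $t+\delta<\tau(g)$. Since $g\notin L'$, we have $W'_g(t)=1$. Let $i$ be an opponent with $\rho'_i(g)<t$. All houses outside $F$ that he prefers to $g$ are finished before time $t$ in the second run, so they satisfy~\eqref{eq:comp}. Hence $\rho_i(g)\le\rho_i'(g)+\delta$. It follows that $W_g(t+\delta)\ge1$, although $g$ is unfinished at time $t+\delta$ in the first run.
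\end{proof}

Deleting a house from the list lets agent~1 finish a later shared house sooner, which also speeds up some opponents. The next lemma shows that this cannot cost him a full house.

\begin{lemma}\label{l:del}
Let $L=C\oplus P\oplus h\oplus S$ be a clean list with allocation $x$, and let $F$ be a set of full houses in $P\oplus S$. Obtain $L'$ by deleting from $P$ and $S$ all houses outside $F$. Then the allocation $x'$ of $L'$ agrees with $x$ on $C$ and on $F$, and $x'(h)\ge x(h)$. The inequality is strict if $h$ is partial in $L$ and some house was deleted from $P$.
\end{lemma}
\begin{proof}
We compare the $F$-reserved runs of $L$ and $L'$. By Lemma~\ref{l:res}, the first is the real run of $L$. The runs agree until agent~1 has finished $C$. Let him reach $h$ at times $t$ and $t'$. Then $t'\le t$, with equality only if nothing was deleted from $P$. Put $T=\tau(h)$ and $T'=\tau'(h)$. Lemma~\ref{l:comp} with $\delta=0$ and $\theta=T'$ gives
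\begin{equation}\label{eq:slow}
\rho'_i(g)\ge\min\{\rho_i(g),T'\}\qquad\text{for all $i\ge 2$ and $g\in H$.}
\end{equation}

We claim that $T'\le T$. Otherwise no agent stops before time $T$ in either run, so the total amount eaten by then is $nT$ in both. Consider a house that is unfinished at time $T$ in the first run. Agent~1 has not touched it in either run. By~\eqref{eq:slow}, the opponents have eaten no more of it in the second run than in the first. A house that is finished at time $T$ in the first run has also been eaten no more in the second, and $h$ has been eaten strictly less. This contradicts the equality of the totals.

By~\eqref{eq:slow}, the opponents' share of $h$ in the second run is
\[
W'_h(T')\le W_h(T')\le W_h(T)=1-x(h).
\]
So agent~1 gets at least $x(h)$. If he gets exactly $x(h)<1$, then $T'=T$, because $W_h$ is strictly increasing where it is positive. In that case $t'=t$, and nothing was deleted from $P$.

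It remains to check the deadlines. For $f\in F\cap P$, \eqref{eq:slow} gives
\[
\tau'(f)\le\min\{\tau(f),T'\}\le\min\{e(f),T'\}\le e'(f).
\]
For $f\in F\cap S$, apply Lemma~\ref{l:comp} with $\delta=T-T'$ and $\theta=\infty$. Agent~1 leaves $h$ earlier by $\delta$, so $\tau'(f)\le\tau(f)-\delta\le e(f)-\delta\le e'(f)$. By Lemma~\ref{l:res}, the second run is the real run of $L'$.
\end{proof}

The next two facts were stated in a slightly different form in~\cite{A14}. Both depend on Lemma~\ref{l:del}.

\begin{lemma}\label{l:str}
Let $L^*$ be a clean list with allocation $x^*$, and let $L^*_i$ be its restriction to $H_i$.
\begin{enumerate}
\item[(i)] Every house in front of a partial house $h$ of $L^*$ is preferred to $h$.
\item[(ii)] The allocation of $L^*_i$ agrees with $x^*$ on $H_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $h$ be the most preferred partial house for which the claim fails. Every better partial house satisfies the claim, and therefore precedes $h$. Let $C$ be the prefix that ends with the last of them, or the empty list if there is none. All houses of $C$ are preferred to $h$. Let $F$ consist of the other houses of $L^*$ that are preferred to $h$. They are full. Lemma~\ref{l:del} now gives an allocation that is DL preferred to $x^*$, a contradiction.

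(ii) If $H_i$ contains a partial house, let $h$ be the last such house in $L^*$, and let $C$ be everything in front of it. By (i), $C\subseteq H_i$. Otherwise let $h$ be the first house of $L_i^*$, and let $C$ be empty. Apply Lemma~\ref{l:del}, with $F$ the set of houses of $H_i$ behind $h$. The share of $h$ is unchanged: in the first case the prefix up to $h$ is unchanged, and in the second case $h$ is full.
\end{proof}

Algorithm~\ref{alg} maintains a list $L$, its set $F$ of full houses, and the position $p$ of its last partial house, with $p=0$ if there is none. After each insertion it reorders \emph{all} of $F$ by deadline, as Example~\ref{ex} requires.

\begin{algorithm}[t]
\caption{DL best response}\label{alg}
\begin{algorithmic}[1]
\STATE $L\gets$ the empty list; $F\gets\emptyset$; $p\gets0$
\FOR{$h=h_1,\dots,h_m$}
\STATE Compute the $F$-reserved run of $L$.
\STATE $j\gets$ the number of houses of $L$ finished by time $e(h)$; $r\gets\max\{p,j-1\}$
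\FOR{$q=r,\dots,\min\{r+2,|L|\}$}
\STATE $K\gets L$ with $h$ inserted after the first $q$ houses
\STATE Compute the $F$-reserved run of $K$.
\STATE Refill the positions of $F$ in $K$ with the houses of $F$, in order of deadline.
\IF{agent 1 gets some of $h$, and every house of $F$ now meets its deadline}
\STATE $L\gets K$
\STATE If $h$ is full, add it to $F$. Otherwise set $p\gets q+1$.
\STATE Exit the inner loop.
\ENDIF
\ENDFOR
\ENDFOR
\RETURN $L$, followed by the remaining houses
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{l:corr}
Fix $L^*$ as in Lemma~\ref{l:str}. After $h_i$ has been processed, $L$ is obtained from $L^*_i$ by permuting its full houses, and its allocation agrees with $x^*$ on $H_i$.
\end{lemma}
\begin{proof}
Assume the claim for $i-1$, and let $h=h_i$. The symbols $e(h)$ and $W_h$ refer to the $F$-reserved run of $L$. Let $t_q$ be the finishing time of the $q$th house of $L$ in that run, with $t_0=0$. For $p\le q\le|L|$, let $R_q$ be the $F$-reserved run with $h$ inserted after position $q$, and let $y_q$ be agent~1's share of $h$ in it.

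After time $t_p$ agent~1 eats only $h$ and reserved houses. So the partial houses of $L$ keep their shares in $R_q$, and the opponents act as in the run of $L$ until $h$ is finished. Hence $y_q=0$ if $W_h(t_q)\ge1$, and otherwise $y_q$ is the unique solution of
\[
y+W_h(t_q+y)=1 .
\]
Thus $y_q$ is nonincreasing in $q$, and it takes no value in $(0,1)$ twice. Moreover, $y_q=1$ if $t_q+1\le e(h)$, and $y_q=0$ if $t_q\ge e(h)+1$.

Permuting $F$ changes neither the deadlines in $R_q$ nor the times at which the positions are finished. Call $q$ \emph{feasible} if some arrangement of $F$ meets all deadlines. Exchanging two houses that are out of deadline order preserves this property, so $q$ is feasible exactly if the sorted arrangement meets them. By Lemma~\ref{l:res}, a feasible $q$ yields a list with allocation $x^*$ on $H_{i-1}$ and share $y_q$ of $h$. Hence $y_q\le x^*(h)$. In particular, if $x^*(h)=0$, then no insertion is accepted and we are done.

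Let $x^*(h)>0$. By Lemma~\ref{l:str}, $L_i^*$ has $h$ after some position $q^*\ge p$, this position is feasible, and $y_{q^*}=x^*(h)$. If $q^*>r+2$, then
\[
t_{q^*}=t_{q^*-1}+1\ge t_{j+1}+1>e(h)+1,
\]
which would give $y_{q^*}=0$. If $q^*<r$, then $r=j-1>p$, so $t_r+1=t_j\le e(h)$ and $y_r=y_{q^*}=1$. In both $R_r$ and $R_{q^*}$ the house $h$ is then finished by the time any opponent reaches it, so the deadlines are the same. The positions of $F$ are finished no later in $R_r$ than in $R_{q^*}$. Hence $r$ is feasible.

In all cases the inner loop includes a feasible position with share $x^*(h)$. By monotonicity, the first accepted position $q$ also has $y_q=x^*(h)$. If $x^*(h)<1$, this forces $q=q^*$. If $x^*(h)=1$, both $q$ and $q^*$ put $h$ behind all partial houses. Either way the claim holds for $i$.
\end{proof}

\begin{theorem}\label{th:alg}
\DLBR{} can be solved with $O(nm^2)$ arithmetic operations.
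\end{theorem}
\begin{proof}
Algorithm~\ref{alg} is correct by Lemma~\ref{l:corr}, and it computes at most $4m$ reserved runs. A run has at most $m$ \emph{phases}, each ending when some house is finished. A phase costs $O(n)$ operations, and advancing the agents through their reports costs $O(nm)$ in total. The opponents pass the houses of $F$ during the run, so we obtain these houses in order of deadline at no extra cost.
\end{proof}

\section{Bit complexity of a best response}

Every deadline is $0$ or a finishing time. Agent~1 gets some of $h$ exactly if $h$ is finished later than the preceding house of his list, and $h$ is full exactly if $\tau(h)\le e(h)$. So Algorithm~\ref{alg} needs only the order of the finishing times in each run, including ties. We compute this order by the divide-and-conquer scheme of fast gcd algorithms~\cite{Sch}. To handle ties exactly, we round with the method of Frank and Tardos~\cite{FT}. We repeat their argument in order to bound its running time.

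\begin{lemma}\label{l:ft}
Fix $0<\eps\le1$. Given an integer $K\ge2$ and $v\in\mathbb Z^q$ with $\beta$-bit entries, one can compute $\bar v\in\mathbb Z^q$ with entries of $q^{O(1)}\log K$ bits such that $\sgn(b\cdot\bar v)=\sgn(b\cdot v)$ for all $b\in\mathbb Z^q$ with $\|b\|_1\le K$. This takes $q^{O(1)}(\beta+\log K)^{1+\eps}$ bit operations.
\end{lemma}
\begin{proof}
We use the following result of Neumaier and Stehl\'e~\cite{NS}. Given a basis of a lattice in $\mathbb Z^{q+1}$ with $\beta'$-bit entries, one can find a nonzero lattice vector of length at most $2^q\det^{1/(q+1)}$ with $q^{O(1)}(\beta')^{1+\eps}$ bit operations.

Let $v\ne0$, $\mu=\|v\|_\infty$ and $\eta=(2^{q+1}K)^{-(q+1)}$. After clearing denominators, apply this result to the lattice generated by the first $q$ unit vectors and $(v/\mu,\eta)$. We obtain an integer $Q$ with $0<Q\le1/\eta$ and a vector $w\in\mathbb Z^q$ with $\|Qv/\mu-w\|_\infty\le1/(2K)$. In particular $\|w\|_\infty\le Q$.

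The vector $v'=Qv-\mu w$ satisfies $\|v'\|_\infty\le\mu/(2K)$. It vanishes wherever $v_i\in\{0,\pm\mu\}$, so its support is smaller than that of $v$. For $\|b\|_1\le K$ we have $Q\,b\cdot v=\mu\,b\cdot w+b\cdot v'$ and $|b\cdot v'|\le\mu/2$. So $b\cdot v$ has the sign of $b\cdot w$ if that is nonzero, and otherwise the sign of $b\cdot v'$. Repeating with $v'$ yields vectors $w^1,\dots,w^r$, with $r\le q$, such that $b\cdot v$ has the sign of the first nonzero $b\cdot w^i$, and is zero if there is none. Take $\bar v=\sum_i(K/\eta+1)^{r-i}w^i$.
\end{proof}

\begin{theorem}\label{th:bit}
For every $\eps>0$, \DLBR{} can be solved with $n^{O(1)}m^{2+\eps}$ bit operations.
\end{theorem}
\begin{proof}
It suffices to find the order of the finishing times in one run with $n^{O(1)}m^{1+\eps}$ bit operations. At the start of a phase, the set of finished houses determines each agent's current house. Let $c_i$ be the number of agents at the house of agent $i$. Describe the remaining amounts by $v\in\mathbb Z^{n+1}$, where $v_i/v_0$ is what is left of that house. Agents who have stopped are ignored. Initially $v$ is the all-ones vector.

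The houses finished in the phase are those that minimize $v_i/c_i$. They are determined by the signs of the forms $c_jv_i-c_iv_j$. Let $j$ be the first minimizer. In the next vector, we can take the entry $c_jv_0$ for coordinate $0$ and for every agent who opens a new house. We take $c_jv_i-c_iv_j$ for every agent who is now at the unfinished house of agent $i$. So a phase maps $v$ to $Mv$, where $M$ is an integer matrix that is determined by the signs and has rows of $1$-norm at most $2n$. By induction, the next $\ell$ phases and their matrices depend on $v$ only through the signs of $b\cdot v$ for integer vectors $b$ with $\|b\|_1\le(2n)^\ell$.

For $\ell$ a power of two, the procedure $\mathsf{Run}(v,\ell)$ performs the next $\ell$ phases and returns the product of their matrices. It first computes $\bar v$ by Lemma~\ref{l:ft} with $K=(2n)^\ell$. If $\ell=1$, it performs one phase using $\bar v$, or returns the identity if the run is over. Otherwise it computes $M_1=\mathsf{Run}(\bar v,\ell/2)$ and $M_2=\mathsf{Run}(M_1\bar v,\ell/2)$, and returns $M_2M_1$.

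All numbers in a call with parameter $\ell$ have $n^{O(1)}\ell$ bits. With fast multiplication, the call costs $n^{O(1)}\ell^{1+\eps}$ apart from its two recursive calls. Starting with $m\le\ell<2m$ gives the required bound. Advancing through the reports adds $O(nm)$ word operations.
\end{proof}

\section{Lower bounds for lexicographic best response}

We first show that the opponents can execute a program (Section~\ref{s:prog}). We then let agent~1 choose its input, and make his best response reveal the output (Section~\ref{s:frame}). Sections~\ref{s:nine} and~\ref{s:many} supply two programs. Passing delays between agents through shared houses is also the basis of the NP-hardness proof in~\cite{A15}. Storing a string in the digits of one number and reading it with piecewise linear maps is a standard device, see e.g.~\cite{SS}.

\subsection{A connection between the PS rule and straight-line programs}\label{s:prog}

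Fix positive integers $R\equiv4\pmod6$ and $s\equiv1\pmod3$. There are $k=2Rs$ opponents, so $k\equiv2\pmod3$. Their reports begin with a \emph{machine part}, and for now we ignore what follows it. Apart from a final read-out, the machine part is a sequence of \emph{rounds}, each with its own houses. An opponent leaves a round, and enters the next, when all houses that he lists in it are finished.

In a round the opponents are divided into \emph{wires} of $w$ agents each, where $w\in\{1,s\}$. There is one house for each wire. The \emph{nominal duration} of the round is $1/w$, and nominal times are obtained by adding up these durations. The \emph{lead} of an opponent on entering or leaving a round is the nominal time minus the actual time. The wires of a round are partitioned into \emph{gates} of two kinds.
\begin{itemize}
\item In a \emph{mix}, all agents of the gate list all its houses in one common order. A wire that is not mentioned in a round forms a mix by itself, and is called \emph{idle}.
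\item In a \emph{race}, each agent lists the house of his own wire, possibly followed by other houses of the gate. A \emph{valve from $P$ to $Q$} is the race of two wires in which the agents of $P$ also list the house of $Q$, and those of $Q$ list only their own.
\end{itemize}

\begin{lemma}\label{l:gate}
Suppose that agent~1 eats nothing in a round, and that the entering leads are nonnegative with sum at most $1/3$. Then no house of the round is finished before all opponents have entered it, the leaving leads are nonnegative, and each gate preserves the total lead of its agents. A mix gives all its agents their average lead. If the agents of $P$ have a common lead, and so do those of $Q$, then a valve from $P$ to $Q$ acts as a mix when the lead of $P$ is larger, and otherwise changes nothing.
\end{lemma}
\begin{proof}
By the nominal start everyone has entered, and at most $1/3$ has been eaten from the houses of the round. By the nominal end, the agents of a mix have finished its houses, and each wire of a race has finished its own house. The total time that the agents of a gate spend in the round is the number of its houses, which is also their total nominal time. Hence their total lead is preserved. The agents of a mix leave together. In a valve, $P$ finishes its house first exactly if its lead is larger. It then joins $Q$, and the two wires leave together.
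\end{proof}

A \emph{register} $P$ is a pair of wires $P_+,P_-$, each with a common lead. If these leads are $\lambda_+$ and $\lambda_-$, the \emph{value} of $P$ is $(\lambda_+-\lambda_-)/2$ and its \emph{level} is $(\lambda_++\lambda_-)/2$. We have four operations.
\begin{itemize}
\item \emph{Negate} $P$ by exchanging the names of its wires. This needs no round.
\item \emph{Clear} $P$ by mixing $P_+$ with $P_-$. The value becomes $0$.
\item \emph{Rectify} $P$ by a valve from $P_-$ to $P_+$. The value is replaced by its positive part.
\item \emph{Average} a set of registers by mixing their $+$ wires and, separately, their $-$ wires. Each of them receives the average value and the average level.
\end{itemize}
The first three operations preserve the level. The effect on the values never depends on the levels. If all levels are equal, they stay equal.

We use $R$ registers. One of them, $S$, is scratch space, and the others hold \emph{variables}. An \emph{instruction} is one of
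\[
P\gets0,\quad P\gets-P,\quad P\gets P^+,\quad P\gets P/2,\quad P\gets2P,\quad P\gets|P|,\quad P\gets P+Q,
\]
for distinct variables $P$ and $Q$.

\begin{lemma}\label{l:prog}
Each instruction can be carried out in $O(R)$ rounds, up to multiplying all variables by the same positive constant.
\end{lemma}
\begin{proof}
The first three instructions are operations above. To \emph{halve} $P$, clear $S$ and average $\{P,S\}$. This leaves $P/2$ in both registers. For $P\gets2P$, halve all other variables. For $P\gets|P|$, halve $P$, negate $S$, rectify $P$ and $S$, and average $\{P,S\}$. This gives $|P|/4$, and we halve every other variable twice. For $P\gets P+Q$, halve $P$, halve $Q$, and average $\{P,S\}$. This gives $(P+Q)/4$. Then halve $Q$ once more, and every other variable twice.
\end{proof}

All instructions are positively homogeneous, so the common factor is harmless. For an integer $\gamma$, the assignment $P\gets P+\gamma Q$ takes $O(\log(|\gamma|+2))$ instructions. We add suitable repeated doublings of $\pm Q$, and then restore $Q$.

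\subsection{Reading the output from a best response}\label{s:frame}

For $a\in\{0,1\}^d$ let $\code(a)=\sum_{j=1}^da_j4^j$. Let $A\subseteq\{0,1\}^d$ have size at most $N$, and let some of its vectors be called \emph{good}. A \emph{main stage} is a sequence of rounds with $w=s$, after which every wire has a common lead. It \emph{recognizes} the good vectors if the following holds for every $a\in A$. Whenever it is entered under the conditions of Lemma~\ref{l:gate}, with all levels equal and with two designated variables $U>0$ and $X=\code(a)\,U$, it ends with $U=0$ if $a$ is good and with $U>0$ otherwise.

\begin{lemma}\label{l:frame}
Given such a main stage with $T$ rounds, one can construct in time $O(nm)$ an instance with $n=2Rs+1$ and $m=O(R^2(N+s)d+RT)$ that has the following property. If $A$ contains a good vector, then one can be read off any DL best response in time $O(m)$.
\end{lemma}
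\begin{proof}
The machine part has four stages. We follow them under the assumption that agent~1 eats from just one machine house, in the way specified below.

\emph{Loading.} Divide the opponents into $s$ \emph{lanes}. Each lane has its own $R$ registers, with $w=1$, and receives at most $\lceil N/s\rceil$ vectors of $A$. A lane with vectors $a^1,\dots,a^r$ does the following for $i=1,\dots,r$, where $a^{r+1}=0$.
\begin{enumerate}
\item Halve every variable. When $U$ is halved, the mix of $U_+$ and $S_+$ has two houses. The first is the \emph{test house} $g_{a^i}$.
\item Execute $X\gets X+(\code(a^i)-\code(a^{i+1}))\,U$.
\end{enumerate}
Idle rounds bring all lanes to the same length.

As long as agent~1 eats no machine house, all leads are zero. Two opponents then reach the test house $g_a$ at an integer time $t_a$. Suppose that agent~1 also starts $g_a$ at time $t_a$. He gets $1/3$ of it, and the two opponents leave the round at time $t_a+5/6$. Their leads are $1/6$ each, so from now on the total lead is $1/3$. In this lane $U$ has become positive, while the other variables are zero. By telescoping, the lane ends with $U>0$ and $X=\code(a)\,U$. All leads in the other lanes are zero.

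\emph{Merging.} Unite corresponding wires of all lanes into wires of size $s$, and run one idle round. We now have $R$ registers, whose values are those of the active lane divided by $s$.

Next we equalize the levels. Clear all registers except $U$ and $X$. Split the registers into two halves of equal size, one containing $U$ and the other $X$, and average each half. The halves now hold values $u>0$ and $\xi=\code(a)\,u$. Pair each register of the first half with one of the second. Negate the second register in exactly one pair, and average every pair. All levels are now equal. Since $R\ge4$, some register has value $(u+\xi)/2$ and another has value $(u-\xi)/2$. Rename them $U$ and $X$, and execute $U\gets U+X$ and then $X\gets U-2X$. This restores $U>0$ and $X=\code(a)\,U$.

\emph{Main stage.} Run the given rounds. Let $u\ge0$ now denote the resulting value of $U$.

\emph{Read-out.} Clear all registers except $U$. The agents of $S_+$ and $S_-$ then list $q$ further houses in a common order, which delays each of them by $q/(2s)$. Finally, all agents of $+$ wires list one block of $Rk$ houses, and all agents of $-$ wires list another such block. Since $k\equiv 2\pmod 3$, we can choose $0\le q<k$ so that the total number of machine houses is
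\[
M=kD+(k+1)/3\qquad\text{for an integer $D$.}
\]
The times at which the agents enter the two blocks differ by at most $q/(2s)+1/3<2R$, and each block lasts at least $2R$ from its first entry. So each of the two groups leaves its block together, $2R$ after its average entry time. These averages differ by $2u/R$. The leaving times of all opponents add up to $M-1/3=k(D+1/3)$. Hence the first opponents leave the machine part at time
\begin{equation}\label{eq:exit}
D+\tfrac13-u/R .
\end{equation}
If agent~1 eats no machine house, they leave at time $M/k\in(D,D+1)$. Whatever he does, some opponent leaves by time $M/k$. Also $t_a<D$ for all $a$, because of the length of the read-out.

\emph{The instance.} Add $D$ \emph{prizes}. Every opponent ranks them directly after his machine part, and the remaining houses after the prizes. Agent~1 ranks the prizes first, the test houses next, and the other houses last. Our analysis is valid until the first opponent leaves the machine part. Agent~1 gets all prizes in full exactly if he has finished them by that moment. The bound on $m$ follows from Lemma~\ref{l:prog}, since each vector of $A$ costs $O(d)$ instructions in one lane.

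Listing only the prizes makes them all full, so they are full in $x^*$. Now consider a list that consists of all prizes and one test house $g_a$, which is preceded by $t$ prizes.
\begin{itemize}
\item If $t>t_a$, then $g_a$ is finished before agent~1 reaches it.
\item If $t<t_a$, he eats all of $g_a$. He would need until time $D+1$ for the prizes, which is too late.
\item If $t=t_a$, he gets $1/3$ of $g_a$ and needs until time $D+1/3$. By~\eqref{eq:exit}, this is in time exactly if $u=0$, that is, if $a$ is good.
\end{itemize}
Suppose that a good vector exists. Then $x^*$ is positive on some test house. Let $g_a$ be the most preferred one, and take any best response. By Lemma~\ref{l:str}(ii), its restriction to the prizes and $g_a$ gives the same shares of these houses. So $a$ is good, $g_a$ is partial, and exactly $t_a$ prizes precede $g_a$. By Lemma~\ref{l:str}(i), agent~1 eats only prizes before $g_a$. Therefore $g_a$ is the first test house $g_b$ in the report that is preceded by exactly $t_b$ prizes, since he would have eaten from any earlier one. One scan of the report finds it.
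\end{proof}

\subsection{Nine agents}\label{s:nine}

Three variables $U,X,Y$ suffice to evaluate a circuit. We normalize $U$ to $1$ whenever it is positive.

\begin{lemma}\label{l:or}
For every $J\subseteq\{1,\dots,\ell\}$ there is a program $\Or(J)$ of $O(\ell^2)$ instructions that changes only $Y$ and has the following effect. If $U=1$ and $X=\sum_{j=1}^\ell x_j4^j$ with all $x_j\in\{0,1\}$, it ends with $Y=\bigvee_{j\in J}x_j$. If $U=0$, it ends with $Y=0$.
\end{lemma}
\begin{proof}
Put $c_j=4^j/2$. Set $Y\gets X$. For $j=\ell,\dots,1$, skipping the elements of $J$, apply the \emph{fold}
\[
Y\gets\bigl|\,|Y-c_jU|-c_jU\,\bigr| .
\]
Finally set $Y\gets U-(U-|Y|)^+$, which equals $\min\{|Y|,U\}$. The case $U=0$ is clear, so let $U=1$.

The fold fixes every $y\in[0,c_j]$, and it maps every $y\ge4^j$ to $y-4^j$. Since $\sum_{1\le i<j}4^i<c_j$, it erases digit $j$ whenever all higher digits are zero. So if $x_j=0$ for all $j\in J$, all digits are erased and $Y=0$. Otherwise let $j$ be the largest element of $J$ with $x_j=1$. When the loop reaches $j$ we have $Y\ge4^j$. The remaining folds decrease $Y$ by at most $\sum_{1\le i<j}4^i\le 4^j-1$, so the result is $1$.
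\end{proof}

\begin{theorem}\label{th:nine}
Let $n\ge9$ be fixed and $0<\eps<1$. Suppose that \DLBR{} with $n$ agents can be solved in time $O(m^{2-\eps})$. Then OV can be solved in time $N^{2-\eps}d^{O(1)}$, and the satisfiability of circuits with $v$ inputs and size $z$ can be decided in time $2^{(1-\eps/2)v}z^{O(1)}$.
\end{theorem}
\begin{proof}
Let $A\subseteq\{0,1\}^d$ have size at most $N$. Consider $N$ circuits, each with $d$ inputs and at most $d$ NOR gates of arbitrary fan-in. Call $a\in A$ good if one of the circuits accepts it. We decide in time $N^{2-\eps}d^{O(1)}$ whether there is a good vector. This implies both claims. For OV, represent $b\in B$ by one NOR gate on its support. For satisfiability, follow the splitting of Williams~\cite{Wil}: let $A$ consist of all assignments to half of the inputs, and hard-wire the other half in all ways. Then $N=2^{\lceil v/2\rceil}$ and, after padding, $d=O(z)$.

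Take $R=4$ and $s=1$, which gives nine agents. The main stage handles the circuits one after another, with $\ell=2d$. Digits $1,\dots,d$ of $X$ hold $a$, and each gate other than the output gate is given one of the higher digits. Let $J_g$ be the set of digits that feed gate $g$.
\begin{enumerate}
\item For each non-output gate $g$, in topological order, run $\Or(J_g)$ and set $X\gets X+4^g(U-Y)$.
\item For the output gate $g$, run $\Or(J_g)$ and set $U\gets Y$.
\item For each non-output gate $g$, in reverse order, run $\Or(J_g)$ and set $X\gets X-4^g(U-Y)$.
\end{enumerate}
If the circuit rejects $a$, then $U$ is unchanged and step~3 restores $X$. If it accepts $a$, then $U$ becomes $0$, and by Lemma~\ref{l:or} it stays $0$. So the stage recognizes the good vectors, and it has $O(Nd^3)$ rounds. Lemma~\ref{l:frame} gives an instance with $m=O(Nd^3)$. We compute a best response, read off a candidate vector if there is one, and test it on all $N$ circuits.

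For $n>9$, add $n-9$ opponents. Each of them first ranks $D+1$ new houses of his own, which all other agents put at the end. They interfere with nothing before time $D+1$, and $m$ grows by a constant factor.
\end{proof}

\subsection{Many agents}\label{s:many}

A wire of $s$ agents uses only one house per round, but its agents can follow $s$ different lists. This lets us test $s$ vectors in a single round.

\begin{theorem}\label{th:many}
Let $0<\alpha\le1$ and $0<\eps<1$. Suppose that \DLBR{} can be solved in time $O(m^{2+\alpha-\eps})$ on instances with $n\le m^\alpha$. Then OV on $N_0$ vectors can be solved in time $N_0^{2-\eps/2}d^{O(1)}$.
\end{theorem}
\begin{proof}
We may assume that $d\ge\log_2N_0$. Let $N=\lceil N_0^{1/(1+\alpha)}\rceil$, and let $s$ be the least integer with $s\ge N^\alpha$ and $s\equiv1\pmod3$. Cover $B$ by $N$ \emph{batches} of $s$ vectors each, allowing repetitions. Split the other set into $\lceil N_0/N\rceil$ parts of size at most $N$, and let $A$ be one part. Call $a\in A$ good if it is orthogonal to a vector of $B$.

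Choose $R=O(d)$ large enough for the variables $U,X,Y,V,G,Z_1,\dots,Z_d$. For each batch $b^1,\dots,b^s$, the main stage does the following.
\begin{enumerate}
\item For each $j$, run $\Or(\{j\})$ and set $Z_j\gets U-2Y$. Then set $V\gets U$ and $G\gets0$.
\item Run a race of the $+$ wires of $V,G,Z_1,\dots,Z_d$. After his own house, the $i$th agent of $V_+$ lists the houses of all $(Z_j)_+$ with $b^i_j=1$, and then the house of $G_+$. The other agents list only their own houses.
\item Mix all wires of $V,Z_1,\dots,Z_d$ in one gate.
\item Set $U\gets\bigl(U-2(s+1)G^+\bigr)^+$.
\end{enumerate}
Only $V_+$ can lose its common lead in step~2, and step~3 restores it. So Lemmas~\ref{l:gate} and~\ref{l:prog} apply throughout.

Suppose that step~2 is entered with all levels equal and with $U$ at its actual, unnormalized value $u>0$. Then $V=u$, $G=0$ and $Z_j=(-1)^{a_j}u$. Let $t$ be the nominal end of the round minus the common level. Without help, a $+$ wire whose register has value $y$ finishes its house at time $t-y$. Hence $V_+$, and every $(Z_j)_+$ with $a_j=0$, finish at time $t-u$. If $a_j=1$, the wire $(Z_j)_+$ alone would leave an amount $su$ of its house at time $t$. Its only possible helpers are the $s$ agents of $V_+$, who start at time $t-u$. So this house is not finished before time $t$.

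Suppose first that no $b^i$ is orthogonal to $a$. Then nobody joins $G_+$ before it finishes at time $t$, so its lead is unchanged. The other wires of the race therefore keep their total lead, and step~3 returns $V,Z_1,\dots,Z_d$ to the common level. Since $G=0$, step~4 leaves $U$ unchanged. The conditions for the next batch are in place.

Suppose instead that some $b^i$ is orthogonal to $a$. Then the $i$th agent of $V_+$ joins $G_+$ at time $t-u$, when an amount $su$ of its house is left. The house is finished by time $t-u/(s+1)$. Hence $G\ge u/(2(s+1))$, and step~4 sets $U=0$. The levels may now differ. However, the wires of $U$ are idle in steps~2 and~3, and step~4 cannot make $U$ positive again. So $U$ stays $0$, and the stage recognizes the good vectors.

Lemma~\ref{l:frame} gives an instance with $n=O(dN^\alpha)$ and $m=Nd^{O(1)}$. By adding houses at the end of all orders, we ensure $n\le m^\alpha$ while keeping $m=Nd^{O(1)}$. Building the instance, solving it, and testing the candidate against $B$ take time $N^{2+\alpha-\eps}d^{O(1)}$. Summing over all parts gives $N_0^{2-\eps/(1+\alpha)}d^{O(1)}$, which is within the claimed bound.
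\end{proof}

\section{Conclusions}

A DL best response under the PS rule costs $O(nm^2)$ arithmetic operations. Under the OV hypothesis, this is optimal up to subpolynomial factors for every fixed $n\ge9$ and for every polynomial growth rate of $n$ up to $m$. For fixed $n\ge9$, the exponent $2$ is also optimal in the bit model, and the Circuit-SAT hypothesis alone suffices for this.

Two questions remain. Firstly, the problem takes linear time for two agents~\cite{A15}, but we do not know whether a truly subquadratic algorithm exists for $3\le n\le8$. Secondly, when $n$ is a power of $m$, our bounds match only in the arithmetic model, because the polynomial in $n$ in Theorem~\ref{th:bit} is not linear. The exact bit complexity in this range is open.

\end{document}
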